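# Surfaces with $p_g=q=1$ and a non-ruled bicanonical involution: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rito's classification of minimal surfaces of general type with $p_g=q=1$ whose bicanonical map factors through an involution with non-ruled quotient. All the examples are constructed without a computer. One clause of the original statement is false: a K3 quotient can occur with $K^2=2$. We give a counterexample to that clause, prove all the other assertions, and sharpen two of them.

## 1. Introduction

Throughout, $S$ is a smooth minimal complex surface of general type with $p_g=q=1$. Write $K$ for its canonical divisor, $\phi$ for its bicanonical map, and $a\colon S\to E$ for its Albanese fibration, with general fibre $F$ of genus $g$. An involution $i$ of $S$ is *bicanonical* if $\phi\circ i=\phi$. Invariants of $S/i$ mean those of a resolution.

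### The known result

Rito [R1, Theorem 1] states that if $i$ is bicanonical and $\operatorname{Kod}(S/i)\ge0$, then one of the following holds.

* **a)** $S/i$ is regular, $g=2$, and
  * (i) $\operatorname{Kod}(S/i)=2$, $\chi(S/i)=2$, $K^2=2$, $\deg\phi=8$; or
  * (ii) $\operatorname{Kod}(S/i)=1$, $\chi(S/i)=2$, $2\le K^2\le4$, $\deg\phi\ge4$; or
  * (iii) $S/i$ is birational to a K3 surface, $3\le K^2\le 6$, $\deg\phi=4$.
* **b)** $S$ has no genus 2 fibration and $S/i$ is birational to a K3 surface.

His theorem also asserts that there are examples of (i), of (ii) with $K^2=4$, of (iii) with $K^2=3,4,5$, and of b) with $K^2=6$ and $\deg\phi=2$. The examples of (iii) are due to Catanese [C2]. I know of no other proof of the classification.

### Results

**Theorem A.** *Let $i$ be a bicanonical involution of $S$ with $\operatorname{Kod}(S/i)\ge0$. Then $p_g(S/i)=1$ and $q(S/i)=0$, and one of the following holds.*

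* **a)** *$g=2$. The degree of $\phi$ is $8$ if $K^2=2$ and $4$ if $K^2\ge3$. Moreover*
  * (i) *$\operatorname{Kod}(S/i)=2$ and $K^2=2$; or*
  * (ii) *$\operatorname{Kod}(S/i)=1$ and $2\le K^2\le4$; or*
  * (iii) *$S/i$ is birational to a K3 surface and $2\le K^2\le5$.*
* **b)** *$S$ has no genus 2 fibration and $S/i$ is birational to a K3 surface.*

**Theorem B.** *There are examples of* (i), *of* (ii) *with $K^2=2,4$, of* (iii) *with $K^2=2,3,4,5$, and of* b) *with $K^2=6$ and $\deg\phi=2$.*

**The correction.** The original statement cannot be proved verbatim, because our example of type (iii) with $K^2=2$ and $\deg\phi=8$ contradicts it. At the end of [R1, §4], Saint-Donat's theorem is used to bound the degree of $S/i\to\phi(S)$ by 2. That theorem concerns complete linear systems on a K3 surface, and the system in question is not complete on the minimal model.

Apart from the exclusion of this case, Theorems A and B contain every assertion of Rito's theorem. They also determine $\deg\phi$ in (ii) and exclude $K^2=6$ in (iii), so the range in (iii) is now exact.

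**The simplification.** The proof in [R1] analyses the canonical resolution of the branch curve and treats four kinds of quotient. In Kodaira dimension 1 it needs separate arguments for $K^2=2,3,4$. It relies on the classifications of surfaces with $p_g=q=1$ and $K^2=2,3$, on Xiao's results on genus 2 fibrations, and on Kodaira's list of singular fibres. Example b) is found and checked with Magma. We use none of this. The main new step, Step 3 below, produces $g$ double fibres in a second fibration and then applies a parity argument.

**Credit.** Lemma 1 is known in equivalent forms [CM, R1, R2]. The use of the fact that the fixed curve lies in Albanese fibres is Rito's. Applying Atiyah's classification to direct images under $a$ goes back to Catanese and Ciliberto [CC]. The sources of the surfaces used in Theorem B are given in §4.

## 2. Tools

Besides textbook surface theory [BPV] and Kawamata–Viehweg vanishing, the proof of Theorem A uses four general results.

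**(L) Holomorphic Lefschetz formula** [AS]. If an involution $\sigma$ of $S$ has fixed curve $R_\sigma$ and $t$ isolated fixed points, then
$$\sum_k(-1)^k\operatorname{tr}\big(\sigma\mid H^k(nK)\big)=\tfrac14\big(t+(-1)^n(2n-1)KR_\sigma\big).$$

**(A) Atiyah's classification** [At, Theorem 5]. The indecomposable bundles of degree 0 on $E$ are the $I_r\otimes\eta$ with $\eta\in\operatorname{Pic}^0E$. Here $I_r$ has rank $r$, there are inclusions $\mathcal O_E=I_1\subset I_2\subset\cdots$, and $I_2$ is the non-split extension of $\mathcal O_E$ by itself. Also $h^0(I_r)=h^1(I_r)=1$.

By Riemann–Roch, a bundle with $H^0=H^1=0$ has all its summands of degree 0. It is therefore a direct sum of such bundles.

**(X) Slope inequality** [X]. Applied to $a$, it says $K^2\ge4-4/g$. Thus $K^2\ge2$, and $K^2=2$ implies $g=2$.

**(B) Freeness of $|2K|$.** The bicanonical system of a minimal surface of general type with $p_g\ge1$ has no base points (see [CC]). So $\phi(S)$ is a nondegenerate surface in $\mathbb P^{K^2}$, and $\deg\phi\cdot\deg\phi(S)=4K^2$. If $K^2=2$, then $\deg\phi=8$. If $K^2\ge3$, then $\deg\phi\le 4K^2/(K^2-1)\le6$.

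Let $\omega$ and $\alpha$ span the holomorphic 2-forms and 1-forms of $S$, and take $K=\operatorname{div}\omega$. We identify $\operatorname{Pic}^0E$ with $\operatorname{Pic}^0S$. A divisor is *vertical* if it is supported on fibres of $a$. An irreducible curve $C$ with $KC=0$ is rational, hence vertical. For an involution $\sigma$, put $\chi_\sigma=\chi(\mathcal O_{S/\sigma})$.

**Lemma 1.** *An involution $\sigma$ is bicanonical if and only if*
$$K(K-R_\sigma)=2\chi_\sigma-2 .$$
*In that case it acts trivially on $H^0(2K)$.*

*Proof.* By (L) with $n=0$ and $n=2$, we have $2\chi_\sigma-1=(t-KR_\sigma)/4$ and
$$\operatorname{tr}\big(\sigma\mid H^0(2K)\big)=(t+3KR_\sigma)/4=2\chi_\sigma-1+KR_\sigma .$$
The involution is bicanonical exactly when it acts on $H^0(2K)$ as $\pm1$. The middle term is nonnegative, so $-1$ is impossible. It acts as $+1$ exactly when the trace equals $h^0(2K)=K^2+1$. ∎

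**Lemma 2.** *If a bicanonical involution $\sigma$ acts trivially on $E$, then $g=2$ and $S/\sigma$ is ruled.*

*Proof.* Let $\mathcal F$ be the anti-invariant summand of $a_*\mathcal O(2K)$. By Lemma 1, $H^0(\mathcal F)=0$. For every $\eta\in\operatorname{Pic}^0E$ we have
$$H^1(\mathcal F\otimes\eta)\subset H^1(S,2K+\eta)=0.$$
Hence $\mathcal F=0$ by (A). So $\sigma$ acts trivially on $H^0(F,2K_F)$. This forces $g=2$, with $\sigma|_F$ the hyperelliptic involution. ∎

Given an involution $i$, put $R=R_i$ and $D=K-R$. Let $\varepsilon\colon V\to S$ be the blow-up of the isolated fixed points, and let $\pi\colon V\to W=V/i$ be the quotient map. Then $W$ is a resolution of $S/i$, and the Hurwitz formula gives
$$\pi^*K_W=\varepsilon^*D,\qquad\text{so}\qquad \operatorname{Kod}(S/i)=\kappa(D), \tag{1}$$
where $\kappa$ is the Iitaka dimension.

## 3. Proof of Theorem A

### Step 1. The invariants of the quotient

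By Lemma 2, $i$ acts nontrivially on $E$. So $R$ is vertical and $DF=KF>0$. By (1), some positive multiple of $D$ is linearly equivalent to an effective divisor. That divisor is not vertical, so $KD>0$.

Lemma 1 now gives $\chi_i\ge2$. Since $p_g(W)\le1$, we conclude that
$$p_g(W)=1,\quad q(W)=0,\quad i^*\omega=\omega,\quad i^*\alpha=-\alpha,\quad KD=2. \tag{2}$$
In particular, if $\operatorname{Kod}(W)=0$, then $W$ is birational to a K3 surface.

### Step 2. Bounds when $\operatorname{Kod}(W)\ge1$

Let $\rho\colon W\to P$ be the map to the minimal model. Let $K_W$ and $K_P$ be the divisors of the 2-forms induced by $\omega$, and put
$$M=\varepsilon_*\pi^*\rho^*K_P .$$
Then $M$ is nef and $i$-invariant, and $0\le M\le D$. By (1) and Riemann–Roch on $P$,
$$M^2\ge2K_P^2=MD,\qquad h^0(2M)\ge h^0(2K_P)\ge2. \tag{3}$$

Thus $1\le KM\le KD=2$. If $KM=1$, then $M^2$ is odd, so $K^2M^2\ge2>(KM)^2$. This contradicts the Hodge index theorem. Hence $KM=2$ and $M^2$ is even.

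Since $K(D-M)=0$, the effective divisor
$$N=K-M=R+(D-M)$$
is vertical. Therefore
$$0\ge N^2=K^2-4+M^2 .$$
So $K^2\le4$. If $\operatorname{Kod}(W)=2$, then $M^2\ge2$ and $K^2=2$. If $K^2\ge3$, then $M^2=0$.

### Step 3. If $\operatorname{Kod}(W)\ge1$, then $g=2$

Suppose that $g\ge3$. Then $K^2\ge3$ by (X). So $M^2=0$, and $MD=0$ by (3). Hence
$$MN=MR=2,\qquad MF=2g-2>2. \tag{4}$$

**A second fibration.** Since $M$ is nef and $M^2=0$, the moving part of $|2M|$ defines a fibration $h$ whose general fibre $G$ satisfies $MG=0$. By (4) it is not the Albanese fibration, so its base is $\mathbb P^1$.

Let $M'$ be an effective divisor numerically equivalent to $M$. By Zariski's lemma it is a sum of divisors $\frac1mG_0$, where $G_0$ is a fibre of $h$ of multiplicity $m$. Each of these has positive even intersection with $K$, and $KM'=2$. So there is only one term, and $2m=KG\le K\cdot 2M=4$. Taking $M'=M$ excludes $KG=2$, because $h^0(M)\le p_g=1$.

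Thus *every effective divisor numerically equivalent to $M$ is half of a double fibre of $h$*. In particular $h^0(M+\eta)\le1$ for all $\eta\in\operatorname{Pic}^0E$, with equality for only finitely many $\eta$.

**The fibration $h$ has at least $g$ double fibres.** The bundle $\mathcal E=a_*\mathcal O(M)$ has rank $g$, because $M|_F=K_F$. By (4), $N$ contains no fibre of $a$. Hence $a_*\mathcal O(N)=\mathcal O_E$, and
$$h^2(M+\eta)=h^0(N-\eta)=0\qquad(\eta\ne0).$$
Also $\chi(M+\eta)=0$. So for general $\eta$ all cohomology of $M+\eta$ vanishes, and hence so does that of $\mathcal E\otimes\eta$. By (A),
$$\mathcal E=\bigoplus_k I_{r_k}\otimes\eta_k^{-1}.$$

Suppose some $r_k\ge2$. Then there is a map $a^*I_2\to\mathcal O(M+\eta_k)$ whose restriction to $\mathcal O_S\subset a^*I_2$ is a nonzero section. This section has no zeros on $G$, so the extension $a^*I_2|_G$ splits. That is impossible, because $H^1(\mathcal O_E)\to H^1(\mathcal O_G)$ is injective.

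So all $r_k=1$. The $g$ classes $\eta_k$ are distinct, since $h^0(M+\eta_k)\le1$. We obtain sections $s_k\in H^0(M+\eta_k)$, for $k=1,\dots,g$, whose divisors are halves of distinct double fibres.

**Three double fibres are impossible.** Choose a coordinate on $\mathbb P^1$ such that $s_1,s_2,s_3$ vanish over $\infty,0,1$ respectively. By (4), $R$ has a component $R_0$ with $0<MR_0\le2$. Let $U\subset E$ be a small disc around the point $p=a(R_0)$, with a coordinate $u$ such that $i^*u=-u$. Trivialise the $\eta_k$ on $U$.

On $S_U=a^{-1}(U)$, the functions $(s_2/s_1)^2$ and $(s_3/s_1)^2$ have the same divisors as $h$ and $h-1$. Units on $S_U$ come from $U$, so they have square roots. After rescaling we may therefore assume
$$(s_2/s_1)^2=h,\qquad (s_3/s_1)^2=h-1. \tag{5}$$
Then $\psi=(s_1:s_2:s_3)$ is a holomorphic map from $S_U$ to a smooth conic $Q$. Its degree on a compact curve $C\subset S_U$ is $MC/2$.

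It follows that $MR_0=2$, that $\psi|_{R_0}$ is an isomorphism, and that all other components of $R$ lie in fibres of $h$. By (5), $h|_{R_0}$ is branched only over $\infty,0,1$. But it is branched over the image of every double fibre. Hence $g=3$, and $\psi$ has degree 2 on $F$.

The involution $i$ preserves the pencil $|2M|$ and fixes the multisection $R_0$ pointwise, so $h\circ i=h$. By (5), it multiplies $s_2/s_1$ and $s_3/s_1$ by signs. Restriction to $R_0$ shows that both signs are $+$. Thus $\psi\circ i=\psi$.

Let $C$ be a general fibre of $\psi$. It is a smooth $i$-invariant curve, and $C\to U$ is proper of degree 2. It contains exactly one fixed point of $i$, namely $x=C\cap R_0$. The fibre of $C\to U$ over $p$ is $i$-invariant, contains $x$, and has at most two points. It is therefore $\{x\}$, so $u|_C$ vanishes to order exactly 2 at $x$.

But $i^*u=-u$, so $u|_C$ vanishes to odd order at the fixed point $x$. This contradiction proves $g=2$.

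### Step 4. Surfaces with a genus 2 fibration

If $S$ has no genus 2 fibration, Steps 1 and 3 give case b). Suppose it has one. If $K^2=2$, then $g=2$ and $\deg\phi=8$, by (X) and (B). Assume now that $K^2\ge3$.

The hyperelliptic involution $j$ of the fibration is bicanonical, and $j^*\omega=-\omega$ because $S/j$ is ruled. By (2), $ij$ also negates $\omega$, so it has even order. Hence the order of the dihedral group $\Gamma=\langle i,j\rangle$ is divisible by 4. This order divides $\deg\phi$, which is at most 6. Therefore
$$\deg\phi=4,\qquad \Gamma=\{1,i,\sigma,\tau\}\cong(\mathbb Z/2)^2 .$$

Both $\sigma$ and $\tau$ negate $\omega$. Exactly one of them, say $\sigma$, fixes $\alpha$. So $\chi_\sigma=0$ and $\chi_\tau=1$, and Lemma 1 gives
$$KR_\sigma=K^2+2,\qquad KR_\tau=K^2,\qquad KR_i=K^2-2 .$$
Thus $\sigma$ has fixed points. It acts on $E$ by a translation, which must then be trivial. Lemma 2 gives $g=2$.

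Finally, $i$ and $\tau=i\sigma$ induce the same involution of $E$, which has four fixed points. The curves $R_i$ and $R_\tau$ lie in the four corresponding fibres. They have no common component, because the subgroup fixing a curve pointwise is cyclic. Hence
$$2K^2-2=K(R_i+R_\tau)\le4KF=8,$$
so $K^2\le5$. Together with Steps 1 and 2, this gives case a). ∎

## 4. Proof of Theorem B

In each example $\chi_i=2$. By Lemma 1, $i$ is then bicanonical if and only if $KD=2$.

### 4.1. A double cover construction

Suppose we are given:

* a surface $Y$ with $p_g=0$ and $q=1$, and an involution $\iota$ of $Y$ negating its 1-form;
* an ample $\iota$-invariant curve $C$ such that $L=C-K_Y$ is ample and $CL=2$;
* an $\iota$-invariant curve $B=\{b=0\}\in|2L|$ that has at most nodes and misses some fixed point of $\iota$.

Kodaira vanishing and Riemann–Roch give $h^0(C)=1$ and $h^1(C)=0$. Let $f\colon S\to Y$ be the minimal resolution of the double cover $z^2=b$ in $L$. Then $K=f^*C$. So $S$ is minimal of general type, with $p_g=q=1$ and $K^2=2C^2$. Locally
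$$\omega=c\,dx\wedge dy/z,$$
where $c$ is an equation of $C$.

The involution $\iota$ acts naturally on $L$, and acts trivially on the fibres of $L^{2}$ at its fixed points. The section $b$ is an eigenvector and is nonzero at one such point, so it is invariant. Hence $\iota$ lifts to two involutions of $S$, which act on $\omega$ with opposite signs.

Let $i$ be the lift fixing $\omega$. Then $\chi_i=2$. Also $R\le f^*C$, because an invariant 2-form vanishes along every fixed curve.

### 4.2. $K^2=2$: types (i), (ii), and the counterexample

These are special members of Catanese's family [C1]. Let $E$ be an elliptic curve, $Y=\operatorname{Sym}^2E$, and $\iota\{x,y\}=\{-x,-y\}$. Let $C=\{\{0,x\}:x\in E\}\cong E$. There are two $\iota$-invariant maps
$$\nu\colon Y\to\operatorname{Sym}^2(E/\pm)=\mathbb P^2,\qquad \delta\colon Y\to E/\pm=\mathbb P^1,\quad \delta\{x,y\}=\pm(x-y).$$

The map $\nu$ is finite of degree 4, and $2C$ is the pull-back of a line. So $C$ is ample, $C^2=1$ and $K_YC=-1$. The fibre $\delta^*(0)$ is the branch curve of $E\times E\to Y$, which lies in $|-2K_Y|$. Hence $L$ is ample, $CL=2$, and $2L=(\nu,\delta)^*\mathcal O(1,1)$.

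Take distinct nonzero 2-torsion points $\xi_1,\xi_2$ and put $P_k=\{0,\xi_k\}$. Then $\nu^{-1}(\nu(P_k))=\{P_k\}$, and the fibres $T_k$ of $\delta$ through the $P_k$ are disjoint. Near $P_k$ there are coordinates in which
$$\iota(x,y)=(-x,-y),\qquad C=\{x=0\},\qquad \nu(x,y)=(x^2,y^2).$$

Fix $m\in\{0,1,2\}$. Consider the pull-backs of divisors of type $(1,1)$ that pass through $P_k$ for all $k\le m$. Let $\ell_k$ denote a variable line through $\nu(P_k)$.

* For $m=0$ the system has no base points.
* For $m=1$ it contains $\nu^*\ell_1+T$ for every fibre $T$ of $\delta$.
* For $m=2$ it contains $\nu^*\ell_1+T_2$ and $\nu^*\ell_2+T_1$.

These members show that the base points are exactly the $P_k$ with $k\le m$, and that at each of them some member has an ordinary node. Every member has an even local equation at these points, so is singular there. By Bertini, a general member $B$ has nodes at these $m$ points and is smooth elsewhere. It does not contain the fixed curve $\{\{x,-x\}:x\in E\}$, so §4.1 applies and gives $K^2=2$.

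At a node, $\omega=x\,dx\wedge dy/z$ is invariant, so $i(x,y,z)=(-x,-y,-z)$. Hence $i$ fixes the exceptional $(-2)$-curve $R_k$ pointwise. Since $\iota$ is nontrivial on $C$ and $R\le f^*C$, we get $R=\sum_{k\le m}R_k$. Thus $KR=0$ and $KD=2$, so $i$ is bicanonical.

The surface $S$ is a finite double cover of the blow-up of $Y$ at the $m$ points. The divisor $D$ is the pull-back of the strict transform $\widetilde C$ of $C$, an irreducible curve with $\widetilde C^2=1-m$. Now apply (1).

* If $m=0$, then $D$ is ample, so $\operatorname{Kod}(S/i)=2$.
* If $m=1$, then $K_W$ is nef and numerically nontrivial, with square 0. So $\operatorname{Kod}(S/i)=1$.
* If $m=2$, then $\widetilde C^2<0$, so $\kappa(D)=0$. Since $\chi_i=2$, **$S/i$ is birational to a K3 surface**.

In the last case $K^2=2$, $g=2$ and $\deg\phi=8$. This is the counterexample to the statement in [R1].

### 4.3. $K^2=4$: type (ii)

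Let $E_1,E_2$ be elliptic curves and let $\xi\in E_1$ have order 2. Let $Y$ be the bielliptic quotient of $E_1\times E_2$ by $(x,y)\mapsto(x+\xi,-y)$, so that $2K_Y\sim0$. Put $\iota(x,y)=(-x,y)$.

Let $\Phi$ and $\Theta$ be the images of $\{0\}\times E_2$ and $E_1\times\{0\}$, and put $C=\Phi+\Theta$. Then $\Phi^2=\Theta^2=0$ and $\Phi\Theta=1$. The finite $\iota$-invariant map
$$Y\to \big(E_1/\langle\xi,\pm\rangle\big)\times (E_2/\pm)=\mathbb P^1\times\mathbb P^1$$
pulls $\mathcal O(1,1)$ back to $2C\sim2L$. Let $B$ be the pull-back of a general curve of type $(1,1)$. Then §4.1 applies and gives $K^2=4$.

Over a general point of $\Phi$ we have $\omega=x\,dx\wedge dy/z$, so $i(x,y,z)=(-x,y,z)$. Since $\iota$ is nontrivial on $\Theta$, we get $R=f^*\Phi$ and $D=f^*\Theta$. Thus $KD=2$. As $2\Theta$ is a fibre of $Y\to E_2/\pm$, we have $\kappa(D)=1$.

### 4.4. $K^2=3,4,5$: type (iii)

This is Catanese's construction [C2]; see also [Li, §2]. We include the verification.

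Let $P_1,\dots,P_4$ be the points $(\pm1:\pm1:1)$ of $\mathbb P^2$. Opposite sides of this quadrangle meet at the three coordinate points. Fix $m\in\{0,1,2\}$ and define:

* $\Delta_1$, the three lines $P_kP_4$;
* $\Delta_2$, the triangle $P_1P_2P_3$ together with a smooth conic through all four $P_k$;
* $\Delta_3$, a general line through $m$ of the coordinate points.

The conic has a diagonal equation, so $\Delta_3$ is transverse to it even when $m=2$.

Let $Y$ be the blow-up of the $P_k$ and of these $m$ points. No four of these at most six points are collinear, so $-K_Y$ is nef, and $K_Y^2=5-m$. Write $H$ for the class of a line, $e_k$ for the exceptional curve over $P_k$, and $e$ for the sum of the other exceptional curves. With tildes denoting strict transforms, put
$$\begin{aligned}
B_1&=\widetilde\Delta_1\sim3H-e_1-e_2-e_3-3e_4-e,\\
B_2&=\widetilde\Delta_2\sim5H-3e_1-3e_2-3e_3-e_4-e,\\
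B_3&=\widetilde\Delta_3+\textstyle\sum e_k\sim H+\sum e_k-e.
\end{aligned}$$
These divisors are smooth and pairwise congruent modulo 2. Their sum has normal crossings and lies in $|-3K_Y|$. They therefore define a smooth $(\mathbb Z/2)^2$-cover $f\colon S\to Y$ with $2K\sim f^*(-K_Y)$. So $S$ is minimal of general type, with $K^2=5-m$.

The three intermediate quotients are birational to the following double planes.

| Branch curve | Description | Double plane |
|---|---|---|
| $\Delta_2+\Delta_3$ | sextic with simple singularities | K3 |
| $\Delta_1+\Delta_3$ | quartic with simple singularities | rational |
| $\Delta_1+\Delta_2$ | four conics of a pencil | ruled over an elliptic curve |

Adding their invariants gives $p_g(S)=q(S)=1$. For the involution $i$ with K3 quotient we have $2R=f^*B_1$. Hence $KR=-K_YB_1=3-m$, and $KD=2$.

### 4.5. $K^2=6$: type b)

The surfaces below are Sicilian surfaces in the sense of Bauer, Catanese and Frapporti [BCF]. We construct them in a way that exhibits the involution, and then compute $\deg\phi$.

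Let $(A,\mathcal L)$ be a general abelian surface with a polarisation of type $(1,2)$. We use these standard facts [Ba, §1]:

* $|\mathcal L|$ is a pencil with four simple base points, and its general member is smooth of genus 3.
* For a suitable origin, $-1_A$ preserves every member.
* The group $\Lambda\cong(\mathbb Z/2)^2$ of translations preserving $\mathcal L$ acts faithfully on the pencil.

**The surface.** Let $Z\to\mathbb P^1$ be the fibration obtained by blowing up the base points. Choose a coordinate in which $\Lambda$ acts by $t\mapsto\pm t^{\pm1}$. Let $\widehat E$ be the elliptic curve $w^2=t^4+ct^2+1$, with $c$ general. The action of $\Lambda$ lifts to a free action on $\widehat E$, generated by
$$(t,w)\mapsto(-t,-w),\qquad (t,w)\mapsto(1/t,-w/t^2).$$

The surface $X=Z\times_{\mathbb P^1}\widehat E$ is a double cover of $Z$ branched along four smooth fibres. It is a smooth ample divisor in $A\times\widehat E$, of class $\mathcal L\boxtimes t^*\mathcal O(1)$. Hence $K_X$ is ample, $K_X^2=X^3=24$ and $\chi(\mathcal O_X)=X^3/6=4$. By the Lefschetz hyperplane theorem, its 1-forms have a basis consisting of $\alpha$ from $\widehat E$ and $\beta_1,\beta_2$ from $A$.

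Choose a nontrivial character $\vartheta\colon\Lambda\to\{\pm1\}$, and let $\Lambda$ act on $X$ by
$$\lambda\cdot(x,y)=\big(\vartheta(\lambda)x+\lambda,\ \lambda y\big),\qquad x\in A,\ y\in\widehat E .$$
This action is free. So $S=X/\Lambda$ has ample canonical class, $K^2=6$ and $\chi=1$. The $\beta_k$ transform by $\vartheta$. Hence $p_g(S)=q(S)=1$ and $\omega=\beta_1\wedge\beta_2$. The Albanese map is $S\to E=\widehat E/\Lambda$, and its fibres are the members of $|\mathcal L|$.

**The involution.** The map $w\mapsto-w$ commutes with $\Lambda$, so it induces an involution $i$ of $S$. The quotient $S/i=Z/\Lambda$ is birational to the Kummer surface of $A/\ker\vartheta$, hence to a K3 surface.

On $X$, the map $w\mapsto-w$ fixes four fibres, which form one $\Lambda$-orbit. Its composite with any $\lambda\ne0$ has only finitely many fixed points in $A\times\widehat E$. So $R$ is a single Albanese fibre $a^*(p)$. Thus $KR=4$ and $KD=2$, and $i$ is bicanonical.

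**The degree of $\phi$.** Let $\Bbbk\subset\mathbb C(S)$ be the function field of $\phi(S)$. Since $2K\ge a^*(2p)$, this field contains the index 2 subfield of $\mathbb C(E)$ defined by $|2p|$.

Every degree 1 line bundle on $E$ has a nonzero section. So there is a nonzero rational function $r$ on $\widehat E$ that transforms by $\vartheta$ and has at most simple poles, all over $p$. The forms
$$\alpha\wedge\beta_1,\qquad\alpha\wedge\beta_2,\qquad r\,\omega$$
are holomorphic on $X$ and transform by $\vartheta$. Products of any two of them, including squares, lie in $H^0(S,2K)$. Hence their ratios lie in $\Bbbk$.

Divide these forms by $\alpha$ and restrict them to a general fibre $F$. The first two give $\beta_1|_F$ and $\beta_2|_F$, which are independent and odd under $-1_A$. The third gives a nonzero even differential. So the three form a basis of $H^0(K_F)$.

The curve $F$ is not hyperelliptic. A hyperelliptic involution would negate $\beta_1$ and $\beta_2$, so it would have the form $x\mapsto v-x$. Then $F=v+F$, so $v$ lies in $\Lambda$ and fixes a general member of the pencil. This gives $v=0$. But $-1_A$ fixes a nonzero differential on $F$, which a hyperelliptic involution cannot do.

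The ratios above therefore embed $F$, so together with $\mathbb C(E)$ they generate $\mathbb C(S)$. It follows that $[\mathbb C(S):\Bbbk]\le2$. As $i$ is bicanonical, $\deg\phi=2$. By Step 4, $S$ has no genus 2 fibration. This completes the proof of Theorem B. ∎

## References

[At] M. F. Atiyah, *Vector bundles over an elliptic curve*, Proc. London Math. Soc. (3) 7 (1957), 414–452.

[AS] M. F. Atiyah and I. M. Singer, *The index of elliptic operators III*, Ann. of Math. 87 (1968), 546–604.

[Ba] W. Barth, *Abelian surfaces with (1,2)-polarization*, Adv. Stud. Pure Math. 10 (1987), 41–84.

[BCF] I. Bauer, F. Catanese and D. Frapporti, *Generalized Burniat type surfaces and Bagnera–de Franchis varieties*, arXiv:1409.1285.

[BPV] W. Barth, C. Peters and A. Van de Ven, *Compact Complex Surfaces*, Springer, 1984.

[C1] F. Catanese, *On a class of surfaces of general type*, in Algebraic Surfaces (CIME), Liguori, 1981, 269–284.

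[C2] F. Catanese, *Singular bidouble covers and the construction of interesting algebraic surfaces*, Contemp. Math. 241 (1999), 97–120.

[CC] F. Catanese and C. Ciliberto, *Surfaces with $p_g=q=1$*, Sympos. Math. XXXII (1991), 49–79.

[CM] C. Ciliberto and M. Mendes Lopes, *On surfaces with $p_g=q=2$ and non-birational bicanonical map*, arXiv:math/0012211.

[Li] S. Ling, *Algebraic surfaces of general type with $p_g=q=1$ and genus 2 Albanese fibrations*, arXiv:1709.03050.

[R1] C. Rito, *On surfaces with $p_g=q=1$ and non-ruled bicanonical involution*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 6 (2007), 81–102. Statements and numbering are quoted from arXiv:math/0510302.

[R2] C. Rito, *Involutions on surfaces with $p_g=q=1$*, arXiv:0805.4513.

[X] G. Xiao, *Fibered algebraic surfaces with low slope*, Math. Ann. 276 (1987), 449–466.
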